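\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Med}{\operatorname{Med}}

\begin{document}
\title{A short proof of the slowdown for time inhomogeneous branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang and Zeitouni proved that if the variance of a branching Brownian motion decreases on the scale of the time horizon $T$, then the maximum lags behind its linear term by an amount of order $T^{1/3}$. We give a short proof, with explicit constants. Each of the two bounds is obtained by inserting one elementary function into McKean's product and applying It\^o's formula.
\end{abstract}

\section{Introduction and statement of results}

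In branching Brownian motion (BBM), a particle leaves the origin of $\reals$ along a Brownian path and is replaced, at rate $1$, by two particles at its current position. These follow the same rules, independently of each other. Write $\cN_t$ for the population at time $t$ and $x_v(t)$ for the position of $v\in\cN_t$, and set
$$M_t=\max_{v\in\cN_t}x_v(t)\,.$$
McKean \cite{M75} showed that expectations of products over $\cN_t$ solve the Fisher--KPP equation $F_t=\frac12F_{xx}+F(1-F)$ after subtraction from $1$, the main example being $F(x,t)=P(M_t>x)$. By a theorem of Bramson \cite{Br78}, the median of $M_t$ satisfies
$$\Med(M_t)=\sqrt2\,t-\frac{3}{2\sqrt2}\log t+O(1)\,.$$

The logarithmic term is sensitive to slow changes in the variance. For Gaussian branching random walks with two successive variances, Fang and Zeitouni \cite{FZ12a} found that its coefficient changes. They then showed in \cite{FZ12b} that for BBM with smoothly decreasing variance, the logarithm is replaced by a cube root. The purpose of this note is to give a short proof of the latter result.

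The model is as follows. Let $\sigma:[0,1]\to(0,\infty)$ be a $C^1$ function with $\sigma'<0$ on $[0,1]$; this includes all the functions allowed in \cite{FZ12b}. Given a horizon $T$, put $\sigma_T(t)=\sigma(t/T)$. Particles branch as before, but during $[0,T]$ each one moves according to $dx_v(t)=\sigma_T(t)\,dW_v(t)$, where the $W_v$ are independent standard Brownian motions. From now on $\cN_t$, $x_v$ and $M_t$ refer to this model. Set
$$v_\sigma=\sqrt2\int_0^1\sigma(s)\,ds\,,\qquad
\kappa=\min_{[0,1]}\frac{|\sigma'|}{\sigma}\,,\qquad
c=\min\Big\{\frac1{18},\frac{\kappa}{2}\Big\}>0\,.$$

\begin{theorem}\label{theo-main}
Define $g_\sigma(T)$ by $\Med(M_T)=v_\sigma T-g_\sigma(T)$. For every $T\geq1$,
\begin{equation}\label{eq-explicit}
c\,v_\sigma T^{1/3}-\sqrt2\,\sigma(0)\;\leq\; g_\sigma(T)\;\leq\;\big(v_\sigma+25\,\sigma(0)\big)\,T^{1/3}\,.
\end{equation}
In particular,
\begin{equation}\label{eq-FZ}
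0<\liminf_{T\to\infty}\frac{g_\sigma(T)}{T^{1/3}}\leq\limsup_{T\to\infty}\frac{g_\sigma(T)}{T^{1/3}}<\infty\,.
\end{equation}
\end{theorem}

Statement \eqref{eq-FZ} is Theorem 1.1 of \cite{FZ12b}. There, the upper bound on $M_T$ combines a change of measure, a barrier estimate and a formula for the Laplace transform of the area under reflected Brownian motion. The lower bound uses a small ball estimate and a second moment computation to find a suitable particle with probability $e^{-O(T^{1/3})}$, and a further branching step to amplify this probability. Sharper results were later obtained by Nolen, Roquejoffre and Ryzhik \cite{NRR15}, by Maillard and Zeitouni \cite{MZ16} and, for branching random walks, by Mallein \cite{Ma15}. They identify the limit of $g_\sigma(T)/T^{1/3}$, through a considerably longer analysis involving the Airy operator. Recent work on related models \cite{BGP25,X26} also takes that route.

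The proof below needs no change of measure, moment computation, estimate on Brownian paths or amplification step. Its only outside ingredient is It\^o's formula. It is a sub- and supersolution argument for the KPP equation, so the closest earlier work is the PDE treatment in \cite{NRR15}. Several of its ingredients are classical. Product martingales go back to McKean \cite{M75} and Neveu \cite{N88}. The use of subsolutions that move slightly below the critical speed is due to Aronson and Weinberger \cite{AW78}, and the damped sine is familiar from fronts with absorption or cutoff \cite{K78,BD97,BBS11}. The square root in Lemma \ref{lem-ub} is borrowed from the usual proof of Hardy's inequality. What we add is a choice of coordinates and of two test functions for which the nonlinear inequalities can be checked by hand on the whole line, with no error terms.

\section{Proofs}

We first describe the motion of a particle relative to a moving point, in units of the current value of $\sigma_T$. Fix $T\geq1$, $\lambda\in[0,1]$ and $y\in\reals$, and let
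$$b(t)=\frac{\sigma(0)\,y}{\sqrt2}+\sqrt2\int_0^t\lambda\,\sigma_T(s)\,ds\,,\qquad
z_v(t)=\sqrt2\;\frac{b(t)-x_v(t)}{\sigma_T(t)}\,.$$
The initial particle starts at $z=y$, and each particle moves according to
\begin{equation}\label{eq-sde}
dz_v=\big(2\lambda+k(t)z_v\big)\,dt-\sqrt2\,dW_v\,,\qquad
k(t):=-\frac{\sigma_T'(t)}{\sigma_T(t)}\geq\frac{\kappa}{T}\,.
\end{equation}
All that remains of the inhomogeneity is a weak drift away from $z=0$. We wish to estimate
$$u_\lambda(y):=P\Big(M_T>\lambda v_\sigma T+\frac{\sigma(0)\,y}{\sqrt2}\Big)
=P\big(z_v(T)<0\text{ for some }v\in\cN_T\big)\,.$$

By a \emph{test function} we mean a $C^1$ function $\phi:\reals\to[0,1]$ which is $C^2$ off a finite set, with $\phi''$ bounded. Off that set, and for $t\in[0,T]$, put
$$R(t,z)=\phi''(z)+\big(2\lambda+k(t)z\big)\phi'(z)+\phi(z)\big(1-\phi(z)\big)\,.$$
The next lemma is the comparison principle for the KPP equation, in probabilistic form.

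\begin{lemma}\label{lem-comp}
Let $\phi$ be a test function.
\begin{itemize}
\item[(a)] If $\phi=1$ on $(-\infty,0]$ and $R\leq0$, then $u_\lambda\leq\phi$.
\item[(b)] If $\phi=0$ on $[0,\infty)$ and $R\geq0$, then $u_\lambda\geq\phi$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem-comp}:}
Let
$$\Pi_t=\prod_{v\in\cN_t}\big(1-\phi(z_v(t))\big)\in[0,1]\,,$$
and let $\Pi_t^v$ be the same product with the factor of $v$ left out. Each particle $v$ splits at rate $1$, and when it does, $\Pi$ jumps by $-\phi(z_v)(1-\phi(z_v))\Pi^v$. Between splittings we apply It\^o's formula to \eqref{eq-sde}. (The formula holds in its usual form whenever $\phi'$ is Lipschitz, see \cite[Chapter VI, \S1]{RY99}, and the particles spend zero time at the exceptional points.) Since the $W_v$ are independent there are no cross terms, and we find that
$$\Pi_t+\int_0^t\sum_{v\in\cN_s}R(s,z_v(s))\,\Pi_s^v\,ds$$
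is a local martingale. Because $\Pi$ is bounded, it is a submartingale in case (a) and a supermartingale in case (b).

In case (a), $\Pi_T=0$ as soon as some $z_v(T)$ is negative, so
$$1-\phi(y)=\Pi_0\leq E\Pi_T\leq1-u_\lambda(y)\,.$$
In case (b), $\Pi_T=1$ if no $z_v(T)$ is negative, and both inequalities are reversed.
\qed

\medskip
To find the sign of $R$ where $\phi>0$, we use the notation
$$p=-\phi'/\phi\,,\qquad q=p^2-2\lambda p+1\,.$$
Since $\phi''/\phi=p^2-p'$, we have
\begin{equation}\label{eq-key}
R/\phi=q-p'-k(t)zp-\phi\,.
\end{equation}

\noindent\textit{Proof of Theorem \ref{theo-main}:}
We first bound $M_T$ from above.

\begin{lemma}\label{lem-ub}
For all $T\geq1$ and $y\geq0$,
$$P\Big(M_T>v_\sigma T-c\,v_\sigma T^{1/3}+\frac{\sigma(0)\,y}{\sqrt2}\Big)\leq\sqrt{1+2y}\;e^{-y}\,.$$
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem-ub}:}
Take $\lambda=1-cT^{-2/3}$ and
$$\phi(z)=\begin{cases}1\,,&z\leq0\,,\\ \sqrt{1+2z}\;e^{-z}\,,&z\geq0\,.\end{cases}$$
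For $z\geq0$ we have $p=1-(1+2z)^{-1}\in[0,1)$. Thus $\phi$ is nonincreasing and $\phi'(0)=0$, and $\phi$ is a test function. For $z<0$, $R=0$. For $z>0$,
$$p'=\frac{2}{(1+2z)^2}\,,\qquad q=(1-p)^2+2(1-\lambda)p=\frac1{(1+2z)^2}+2cT^{-2/3}p\,.$$
Hence \eqref{eq-key}, together with $0\leq p\leq1$ and $k\geq\kappa/T$, gives
\begin{equation}\label{eq-balance}
R/\phi\leq p\,\Big(2cT^{-2/3}-\frac1{(1+2z)^2}-\frac{\kappa z}{T}\Big)\,.
\end{equation}
If $z\leq T^{1/3}$ then $(1+2z)^{-2}\geq T^{-2/3}/9$, and if $z\geq T^{1/3}$ then $\kappa z/T\geq\kappa T^{-2/3}$. By the choice of $c$, $R\leq0$ in both cases, and Lemma \ref{lem-comp}(a) applies.
\qed

\medskip
Since $\sqrt5\,e^{-2}<1/2$, the choice $y=2$ proves the first inequality in \eqref{eq-explicit}. It remains to bound $M_T$ from below.

\begin{lemma}\label{lem-lb}
For all $T\geq1$ and all integers $n>5$,
$$P\Big(M_T>v_\sigma T-\Big(v_\sigma+\frac{n\pi\sigma(0)}{\sqrt2}\Big)T^{1/3}\Big)\geq1-\frac5n\,.$$
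\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem-lb}:}
Take $\omega=T^{-1/3}$ and $\lambda=\sqrt{1-\omega^2}$, so that $q=(p-\lambda)^2+\omega^2$. The function
$$\psi(z)=e^{-\lambda z}\sin^n(-\omega z/n)\,,\qquad -n\pi/\omega\leq z\leq0\,,$$
vanishes at both endpoints and is positive in between. Let $-L$ be a point where it is maximal, and set
$$\phi(z)=\Big(1-\frac5n\Big)\cdot\begin{cases}1\,,&z\leq-L\,,\\ \psi(z)/\psi(-L)\,,&-L\leq z\leq0\,,\\ 0\,,&z\geq0\,.\end{cases}$$
This is a test function, because $\psi'(-L)=\psi(0)=\psi'(0)=0$. Outside $[-L,0]$ we have $R=\phi(1-\phi)\geq0$. On $(-L,0)$,
$$p=\lambda-\omega\cot(\omega z/n)\,,\qquad p'=\frac{\omega^2}{n}\big(1+\cot^2(\omega z/n)\big)=\frac qn\,.$$
So $p$ increases from $p(-L)=0$ to $+\infty$, and in particular $-k(t)zp\geq0$. By \eqref{eq-key}, $R\geq0$ will follow from
\begin{equation}\label{eq-claim}
(1-1/n)\,q\geq\phi\qquad\text{on }(-L,0)\,.
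\end{equation}
As long as $p\leq2/n$, we have $q\geq1-2p\geq1-4/n$, and so $(1-1/n)q\geq1-5/n\geq\phi$. Once $p\geq2/n$, the ratio $q/\phi$ is nondecreasing, since
$$\Big(\log\frac q\phi\Big)'=\frac{2(p-\lambda)p'}{q}+p=\frac{2(p-\lambda)}{n}+p\geq p-\frac2n\geq0\,.$$
This proves \eqref{eq-claim}. Lemma \ref{lem-comp}(b) now gives $u_\lambda(-L)\geq1-5/n$. The claim follows, as $\lambda\geq\lambda^2=1-T^{-2/3}$ and $L\leq n\pi T^{1/3}$.
\qed

\medskip
With $n=11$ we have $1-5/n>1/2$ and $n\pi/\sqrt2<25$. This gives the second inequality in \eqref{eq-explicit}, and Theorem \ref{theo-main} is proved.
\qed

\medskip
\noindent{\bf Remark}\quad
The linearized equation $\phi''+2\lambda\phi'+\phi=0$ reads $p'=q$, and the two test functions come from changing the constant in this relation. The first solves $p'=2q$ with $\lambda=1$. The surplus $(1+2z)^{-2}$ pays for a reduced speed when $z$ is small, and the drift $\kappa z/T$ pays for it when $z$ is large; the two balance at $z$ of order $T^{1/3}$. The second solves $p'=q/n$. Here the slack absorbs the nonlinear term even where $\phi$ is close to $1$, which is why no amplification is needed.

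\section{Discussion}

The strict inequality $\sigma'<0$ can be relaxed. Suppose only that $\sigma$ is positive, $C^1$ and nonincreasing. Lemma \ref{lem-lb} is unaffected, since its proof uses only $k\geq0$. Lemma \ref{lem-comp} and \eqref{eq-key} hold, with the same proofs, when $\lambda$ is a continuous function of $t$ and $u_\lambda(y)$ stands for $P(M_T>b(T))$. For $T$ so large that $k\leq1$, splitting at $z=k^{-1/3}$ shows that $(1+2z)^{-2}+kz\geq k^{2/3}/9$ for all $z\geq0$. We may therefore take $\lambda(t)=1-k(t)^{2/3}/18$ in the proof of Lemma \ref{lem-ub}, keeping $k(t)$ in place of $\kappa/T$ in \eqref{eq-balance}. This yields
\begin{equation}\label{eq-functional}
g_\sigma(T)\geq\frac{\sqrt2}{18}\,T^{1/3}\int_0^1\sigma(s)^{1/3}|\sigma'(s)|^{2/3}\,ds-\sqrt2\,\sigma(0)\,.
\end{equation}
Hence \eqref{eq-FZ} holds for every such $\sigma$ that is not constant.

Our test functions do not give the sharp constant. For $\sigma\in C^2$ with $\sigma'<0$, it is known \cite{NRR15,MZ16} that, in the present normalization,
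$$\lim_{T\to\infty}\frac{g_\sigma(T)}{T^{1/3}}=\frac{\alpha_1}{\sqrt2}\int_0^1\sigma(s)^{1/3}|\sigma'(s)|^{2/3}\,ds\,,$$
where $-\alpha_1=-2.338\ldots$ is the largest zero of the Airy function. Thus \eqref{eq-functional} has the correct dependence on $\sigma$, and loses only a numerical factor.

\end{document}
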